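# GF(q)-regular matroids via matroid parity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A matroid is GF(q)-regular if it is representable over every proper extension of GF(q). Nelson and van Zwam gave a characterisation of such matroids that are round and have a PG(12q¹²+19, q)-minor. We assume only a PG(70, q)-minor. We prove their criterion for regularity under vertical 4-connectivity, and an explicit structure theorem under vertical 5-connectivity. The second connectivity hypothesis is best possible for every q, and the first for all large q. We also show that their list of structures is incomplete for q ≥ 3, and we complete it.

## 1. Introduction

Throughout, $k=\mathrm{GF}(q)$ and $K=\mathrm{GF}(q^2)=k(\omega)$. Call a matroid *doubly representable* if it is representable over $K$ and over some field with no subfield of order $q^2$. Every GF(q)-regular matroid is doubly representable.

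Write $\lambda(A)=r(A)+r(E-A)-r(E)$. A matroid is *vertically $t$-connected* if it has no partition $(A,B)$ into non-spanning sets with $\lambda(A)\le t-2$. It is *round* if it has no partition into two non-spanning sets at all.

Let $\widehat{\mathrm{PG}}(r-1,q)$ be the simple matroid of the vectors in $K\oplus k^{r-1}\subseteq K^r$. Let $\overline{\mathrm{PG}}(r-1,q)$ be the simple matroid of $k^r$ together with the vectors $(1,\omega,\beta,0,\dots,0)$, $\beta\in K$.

### Previous results

The main theorem of Nelson and van Zwam [9] states that the following are equivalent for a round rank-$r$ matroid $M$ with a $\mathrm{PG}(12q^{12}+19,q)$-minor:

- $M$ is GF(q)-regular.
- $M$ is representable over $K$ and over $\mathrm{GF}(q^t)$ for some odd $t\ge3$.
- $\mathrm{si}(M)$ is a restriction of $\widehat{\mathrm{PG}}(r-1,q)$ or $\overline{\mathrm{PG}}(r-1,q)$.

They suggested that this likely holds for vertically 4-connected matroids, and that the first two conditions may be equivalent for all matroids. For $q=2$, compare [11, Conjecture 6.8]. I know of no later improvement.

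In related work, Nelson [8] proved that $\widehat{\mathrm{PG}}(r-1,q)$ is GF(q)-regular. Geelen and Kapadia [4] proved that a 3-connected representable matroid with a large enough projective geometry minor over $k$ and no $U_{2,q^2+1}$-minor is $k$-representable. Geelen, Gerards and Whittle [3] announced a general subfield structure theorem, which holds up to a perturbation of bounded rank and has unspecified constants.

### New results

A *colliding family* is a set $\mathcal A$ of injective linear maps $k^2\to k^3$ such that, whenever $A,B\in\mathcal A$ have different images, $Az$ and $Bz$ are parallel for some nonzero $z\in k^2$. Write $A(t)=A\binom1t$. Let $\mathrm{PG}_{\mathcal A}(r-1,q)$ be the simple matroid of
$$k^r\cup\{A(\omega):A\in\mathcal A\},$$
where $K^3\subseteq K^r$. The family of all linear maps $z\mapsto(z,\xi(z))$ gives $\overline{\mathrm{PG}}(r-1,q)$.

Next take $s\ge2$, vectors $p_1,\dots,p_s\in k^m$, and $x_0\in K^m$. The associated *necklace* is the simple matroid of
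$$k^m\cup\{x_i+\alpha p_i:1\le i\le s,\ \alpha\in K\}$$
in the space $(K^m\oplus Kx_1\oplus\dots\oplus Kx_s)/K(x_0+x_1+\dots+x_s)$.

**Theorem 1.** *Let $M$ be a vertically 4-connected rank-$r$ matroid with a $\mathrm{PG}(70,q)$-minor. The following are equivalent.*

1. *$M$ is GF(q)-regular.*
2. *$M$ is doubly representable.*
3. *$\mathrm{si}(M)$ is a restriction of one of the following: $\widehat{\mathrm{PG}}(r-1,q)$; a necklace; or the generalised parallel connection, along a $\mathrm{PG}(2,q)$-restriction, of a projective geometry over $k$ and a vertically 4-connected GF(q)-regular matroid.*

*If $M$ is vertically 5-connected, they are also equivalent to:*

4. *$\mathrm{si}(M)$ is a restriction of $\widehat{\mathrm{PG}}(r-1,q)$, or of $\mathrm{PG}_{\mathcal A}(r-1,q)$ for a colliding family $\mathcal A$.*

*For $q=2$, one may replace $\mathrm{PG}_{\mathcal A}$ by $\overline{\mathrm{PG}}$ in (4).*

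**Theorem 2.** *A vertically 4-connected matroid with a $\mathrm{PG}(2,q)$-restriction is GF(q)-regular if and only if it is doubly representable.*

**Theorem 3.** *For each $n\ge4$ there are matroids with a $\mathrm{PG}(n-1,q)$-restriction of the following kinds.*

*(a) For every $q\ge3$, a round GF(q)-regular simple matroid of rank $n$ that is a restriction of neither $\widehat{\mathrm{PG}}(n-1,q)$ nor $\overline{\mathrm{PG}}(n-1,q)$.*

*(b) For every $q$, a vertically 4-connected GF(q)-regular matroid that does not satisfy (4).*

*(c) For every sufficiently large $q$, a 3-connected matroid representable over $\mathrm{GF}(q^2)$ and $\mathrm{GF}(q^3)$ but not over $\mathrm{GF}(q^5)$.*

Part (a) shows that the structural statement of [9] needs correcting for $q\ge3$. The rank-3 version of our example contradicts Lemma 5.1 of [9] (all references are to the arXiv version). Parts (b) and (c) give the sharpness of the two connectivity hypotheses. The constant 70 is not claimed to be optimal, and (c) says nothing about $q=2$.

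The main idea is to view each point of a $K$-representation as a line over $k$ and apply Lovász's matroid parity theorem. This is analogous to the use of odd-path packing at a clique minor in [2].

## 2. Standard tools

A point or line of a coordinate space over an extension of $k$ is *rational* if it is spanned by $k$-vectors. An element of an extension of $k$ is *high* if it is not a root of a nonzero polynomial over $k$ of degree at most 2. Every proper extension of $k$ contains a copy of $K$ or a high element. Every projective line of $K^3$ contains a rational point, by counting dimensions over $k$.

**Projective geometries** (see [10]). Projective geometries are round. For $n\ge3$, every representation of $\mathrm{PG}(n-1,q)$ over a field $F$ is, up to coordinates and scaling, the standard one composed with an embedding $k\to F$. We identify $k$ with its image.

**Gluing** [1]. Let a configuration $X_0$ contain all points of $k^l$. Attach $k^m\supseteq k^l$ so that the spans of $X_0$ and $k^m$ meet in the span of $k^l$. For $X\subseteq X_0$, $X'\subseteq k^m$ and $P'=k^l\cap\operatorname{span}X'$, we have
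$$r(X\cup X')=r(X\cup P')+r(X')-r(P').$$
So the resulting matroid, the generalised parallel connection, depends only on $m$ and on the matroid of $X_0$ with the points of $k^l$ labelled. In particular, for $l=3$ this operation preserves GF(q)-regularity.

**Tutte's linking theorem** [10, Theorem 8.5.7]. If $A,B$ are disjoint sets in $M$, then $M$ has a minor $M'$ on $A\cup B$ with $M'|A=M|A$, $M'|B=M|B$ and
$$\lambda_{M'}(A)=\min\{\lambda_M(X):A\subseteq X\subseteq E-B\}.$$

**Lovász's theorems** [6, 7]. Let $(a_e,b_e)$, $e\in E$, be pairs of vectors in a finite-dimensional $k$-space. A *matching* is a set $X\subseteq E$ whose $2|X|$ vectors are independent. Let $\mu$ be the maximum size of a matching. Then
$$\mu=\min\Big(\dim S+\sum_i\big\lfloor\tfrac12\dim((V_i+S)/S)\big\rfloor\Big),$$
over subspaces $S$ and partitions $(E_i)$ of $E$, where $V_i$ is spanned by the pairs in $E_i$. Moreover, with indeterminates $x_e$, the alternating form
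$$B(f,g)=\sum_e x_e\big(f(a_e)g(b_e)-f(b_e)g(a_e)\big)$$
on the dual space has rank $2\mu$ over $k(x_e:e\in E)$.

**The modular plane theorem** (Geelen and Kapadia [5, Theorem 1.2]). Let $M$ be vertically 4-connected. Let $P$ be a set of rank at least 3 that is *modular*, meaning that $r(X)+r(P)=r(X\cap P)+r(X\cup P)$ for all flats $X$. Then each representation of $M|P$ over a finite field extends to a representation of $M$, uniquely up to row operations and column scaling.

## 3. Examples and an obstruction

Let $P$ denote the set of points of $k^3$.

**Lemma 3.1.** *Let $\mathcal A$ be a colliding family in which $A(\omega)$ and $B(\omega)$ are parallel only if $A$ and $B$ are proportional. Then $P\cup\{A(\tau):A\in\mathcal A\}$ represents the same matroid for $\tau=\omega$ and for every high $\tau$.*

*Proof.* Let $D(t)$ be the determinant of three pairwise non-proportional vectors of $P\cup\{A(t):A\in\mathcal A\}$. It suffices to show that $D$ is identically zero, or is nonzero at $\omega$ and at every high element.

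Suppose two of the vectors are $A(t)$ and $B(t)$, where $A$ and $B$ have the same image. Then $D$ is a polynomial of degree at most 1 times the $2\times2$ determinant of $A(t),B(t)$ in a basis of that image. The latter has degree at most 2 and is nonzero at $\omega$, so the claim holds.

Otherwise, homogenise $D$ to a binary form whose degree $d\le3$ is the number of members of $\mathcal A$ involved. Each pair of these members gives a rational zero. If $d=3$ and the three zeros coincide, then the matrix has rank 1 there, so the zero is multiple. Hence $D$ is zero or splits into linear factors over $k$. ∎

**Lemma 3.2.** *Let $F\supseteq k$ have no subfield of order $q^2$. Consider pairs $(y,y')$ of non-rational points of $K^3$ and $F^3$ lying on the same rational line. To each such pair one can assign an injective linear map $A:k^2\to k^3$, with $A(\omega)$ spanning $y$, so that the following holds.*

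*Whenever a rank-3 extension of $P$ is represented over $K$ and $F$ with $P$ in standard position, the maps assigned to its non-rational points satisfy the hypothesis of Lemma 3.1.*

*Proof.* Let $\Gamma$ be the stabiliser of $\omega$ in $\mathrm{PGL}_2(k)$. It acts freely on $F-k$, because these elements are high. Fix a representative of each orbit.

Given $(y,y')$, choose $A$ with $A(\omega)$ spanning $y$. Then $A(\tau)$ spans $y'$ for a unique $\tau\in F-k$. The map $A$ is unique up to scalars and composition with $\Gamma$. Requiring $\tau$ to be a chosen representative therefore determines $\tau$, and determines $A$ up to a scalar. This is the assignment.

In a rank-3 extension as in the statement, parallel elements give the same pair and hence the same map. Now let $(y,y')$ and $(z,z')$ come from elements on different rational lines $L$ and $L'$, and let $(A,\tau)$ be the data of $(y,y')$. The line $yz$ contains a rational point $f$, which lies on neither $L$ nor $L'$.

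Projection from $f$ is a $k$-linear isomorphism $\rho:L\to L'$. It fixes $L\cap L'$ and sends $y$ to $z$. It also sends $y'$ to $z'$, because the two representations have the same matroid. So the data of $(z,z')$ are $(\rho A,\tau)$, and $A$ and $\rho A$ agree on $A^{-1}(L\cap L')$. ∎

**Lemma 3.3.** *The matroids $\widehat{\mathrm{PG}}(r-1,q)$ and $\mathrm{PG}_{\mathcal A}(r-1,q)$, and all necklaces, are GF(q)-regular.*

*Proof.* For $\mathrm{PG}_{\mathcal A}$, discard maps that repeat a point, and use Lemma 3.1 and gluing.

In the other cases, take any $\tau\notin k$ in an extension field, and replace each scalar $a+b\omega$ (with $a,b\in k$) by $a+b\tau$. For $\widehat{\mathrm{PG}}$, all determinants have degree at most 1 in $\tau$, so the matroid is unchanged.

For a necklace, consider a set $X$ of its vectors before taking the quotient. Let $I$ be the set of $i$ for which $X$ contains some $x_i+\alpha_ip_i$, and fix one such $\alpha_i$ for each $i\in I$. Let $R$ be spanned by $X\cap k^m$ and by those $p_i$ for which $X$ contains two distinct vectors $x_i+\alpha p_i$.

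Then $X$ has rank $\dim R+|I|$. It spans $x_0+\dots+x_s$ exactly when $|I|=s$ and $x_0-\sum\alpha_ip_i\in R$. The last vector is $u+\tau v$, with $u,v\in k^m$ independent of $\tau$. Since $R$ is spanned by $k$-vectors, this vector lies in $R$ if and only if $u,v\in R$. So the rank of $X$ in the quotient does not depend on $\tau$. ∎

**Lemma 3.4.** *Each $\mathrm{PG}_{\mathcal A}(r-1,2)$ is a restriction of $\widehat{\mathrm{PG}}(r-1,2)$ or $\overline{\mathrm{PG}}(r-1,2)$.*

*Proof.* If the images of the maps share a nonzero vector, take it as the first basis vector to obtain a restriction of $\widehat{\mathrm{PG}}$.

Otherwise some $A,B,C\in\mathcal A$ have non-concurrent images. Their collision vectors $z_{AB},z_{BC},z_{AC}$ are distinct, so they are the three nonzero vectors of $k^2$. It follows that $A-B$, $B-C$ and $A-C$ all have image spanned by $f=Az_{AB}+Bz_{BC}+Cz_{AC}$.

Any further $D\in\mathcal A$ forms a non-concurrent triple with two of $A,B,C$, so $D-A$ also has image in $kf$. Thus all non-rational points lie on the line through $A(\omega)$ and $f$, and we have a restriction of $\overline{\mathrm{PG}}$. ∎

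The following obstruction is closely related to those in [8, 9].

**Lemma 3.5.** *The matroid of $k^4\cup\{(1,\omega,0,0),(0,0,1,\omega)\}$ is not doubly representable.*

*Proof.* In any representation we may take the two extra points to be $(1,\tau,0,0)$ and $(0,0,1,\tau')$. For $g\in\mathrm{GL}_2(k)$, they are coplanar with the rational line $\{(z,gz)\}$ if and only if $g\binom1\tau$ is parallel to $\binom1{\tau'}$.

Write $\omega^2=a+b\omega$ with $a,b\in k$. Taking $g=I$ gives $\tau=\tau'$. Taking $g(z_1,z_2)=(z_2,az_1+bz_2)$ then gives $\tau^2=a+b\tau$. So the field contains a copy of $K$. ∎

## 4. A covering lemma

This lemma is the reason our rank bound does not depend on $q$.

**Lemma 4.1.** *Let $a,d,h,s$ be positive integers with $hs\ge d+2$, and let $n\ge d+4a+2h+s+9$. Let $D\subseteq k^n$ be closed under scalar multiplication, with $|D|\ge q^{n-a}$.*

*Then there is a subspace $U$ of dimension at least $n-2a$, spanned by $D_0=D\cap U$, with the following property. For every subspace $G\subseteq U$ of dimension at most $d$, some subspace $Z$ spanned by vectors of $D_0$ satisfies $Z\cap G=0$ and $G\subseteq D_0+Z$.*

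We use two cases:

- $(a,d)=(4,4)$ and $n\ge36$, with $(h,s)=(2,3)$;
- $(a,d)=(2,36)$ and $n=71$, with $(h,s)=(4,10)$.

*Proof.* Choose $U$ to maximise $|D\cap U|\,q^{-\dim U/2}$. Put $\dim U=n-i$ and $\alpha=|D_0|/|U|$. Then $\alpha\ge q^{-a+i/2}$, so $i\le2a$. A subspace of codimension $l$ in $U$ contains at most a fraction $q^{-l/2}$ of $D_0$. In particular $D_0$ spans $U$.

Fix $G$ and put $t=2(2a-i+h+2)$. Choose $x_1,\dots,x_{t+s}$ independently and uniformly from $D_0$. Let $Z$ be their span and $Z_1$ the span of the first $t$. Let $1-\varepsilon$ be the density of $D_0+Z_1$ in $U$.

Fix a nontrivial additive character $\chi$ of $k$, and put $\hat\mu(\xi)=\mathbb E_{x\in D_0}\chi(\xi(x))$ for $\xi\in U^*$. Parseval's identity gives $\sum_\xi|\hat\mu(\xi)|^2=1/\alpha$. Parseval's identity on $U/Z_1$ and the Cauchy–Schwarz inequality give
$$\sum_{\xi\perp Z_1}|\hat\mu(\xi)|^2\ge\frac1{1-\varepsilon}\ge1+\varepsilon .$$
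A nonzero $\xi$ annihilates $Z_1$ with probability at most $q^{-t/2}$. Hence
$$\mathbb E[\varepsilon/\alpha]\le\alpha^{-2}q^{-t/2}\le q^{-h-2},$$
so $\varepsilon/\alpha\le q^{-h}$ with probability at least $3/4$.

Condition on such a $Z_1$. For fixed $v\in G$, each of the last $s$ vectors $x$ independently has $v+x\notin D_0+Z_1$ with probability at most $\varepsilon/\alpha$. So $G\not\subseteq D_0+Z$ with conditional probability at most $q^{d-hs}\le1/4$.

Finally, $Z\cap G=0$ unless some $x_l$ lies in $G+\operatorname{span}(x_1,\dots,x_{l-1})$. Since $\dim U-d-t-s\ge5$, this has probability at most $\sum_{l\ge6}2^{-l/2}<1/2$. The three failure probabilities sum to less than 1. ∎

## 5. Certificates from matroid parity

Let $E$ be a finite family of vectors spanning a $K$-space $V$ of dimension $r$. Write $\langle X\rangle$ for the $K$-span of $X$. A $k$-subspace $\Pi\subseteq V$ is *real* if $\Pi\cap\omega\Pi=0$. Equivalently, its $k$-bases are $K$-independent.

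For real $\Pi$, a *$\Pi$-matching* is an independent set $X\subseteq E$ with $\langle X\rangle\cap\Pi=0$. These are exactly the matchings of the pairs $(e,\omega e)$ in $V/\Pi$. Put
$$\nu(E,\Pi)=\max\{|X|:X\text{ is a }\Pi\text{-matching}\}-(r-\dim_k\Pi).$$

A *certificate* consists of a $k$-subspace $S\subseteq V$ and a partition $(E_i)$ of $E$. With $V_i=\langle E_i\rangle$, its *cost* is
$$\dim_kS-r+\sum_i\big\lfloor\tfrac12\dim_k((V_i+S)/S)\big\rfloor .$$
Lovász's formula says that
$$\nu(E,\Pi)\text{ is the least cost of a certificate with }S\supseteq\Pi.\tag{5.1}$$
Rescaling elements of $E$ affects none of these notions.

**Lemma 5.1.** *Suppose a certificate has cost at most $j$. Let $X\subseteq E$ be independent, with $|X|=r-j$ and $S+\langle X\rangle=V$. Put $X_i=X\cap E_i$. Then*
$$S\cap\langle X\rangle=\bigoplus_i\,(S\cap\langle X_i\rangle),$$
*and each summand has $k$-dimension at most 1.*

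*Proof.* Let $h_i=\dim_k(S\cap\langle X_i\rangle)$. The $i$th term of the sum in the cost is at least $|X_i|-\lceil h_i/2\rceil$. Therefore
$$\sum\lceil h_i/2\rceil\ \ge\ \dim_kS-2j\ =\ \dim_k(S\cap\langle X\rangle)\ \ge\ \sum h_i .$$
Equality holds throughout, which gives both assertions. ∎

### Models and normal sections

A *$j$-model of rank $n$* in $E$ consists of:

- an independent set $C\subseteq E$ and a $K$-linear surjection $\pi:V\to K^n$ with kernel $\langle C\rangle$;
- a set $N\subseteq E$ which, after rescaling, $\pi$ maps bijectively to a set of representatives of the points of $k^n$;
- a $j$-element set $Y\subseteq E$ with $\pi(y)=u_y+\omega v_y$ for $y\in Y$, where the $2j$ vectors $u_y,v_y\in k^n$ are independent.

Fix a model with $j\le1$ and $n\ge36$. Let $L$ be the $k$-span of the vectors $u_y,v_y$, and let $N^\circ=\{b\in N:\pi b\notin L\}$. Fix $B_0\subseteq N^\circ$ mapping to a basis of $k^n$.

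To each function $\varphi:N^\circ\to K$ we attach a linear form $\ell(\varphi)$ on $K^n$, as follows.

- Suppose some linear form $\xi$ satisfies $\varphi(b)=\xi(\pi b)$ whenever $\pi b$ lies outside some subspace of $k^n$ of dimension at most 3. Then put $\ell(\varphi)=\xi$. This $\xi$ is unique, because the complement of three such subspaces spans $k^n$.
- Otherwise, let $\ell(\varphi)$ be the form that agrees with $\varphi$ on $B_0$.

For $\alpha\in K$ and linear $\xi$ we have $\ell(\alpha\varphi+\xi\pi)=\alpha\ell(\varphi)+\xi$. If $\varphi$ is $k$-valued, then $\ell(\varphi)$ is $k$-valued on $k^n$.

Given a $K$-linear section $\sigma'$ of $\pi$, write
$$b=\sigma'(\pi b)+\sum_{c\in C}\varphi_c(b)\,c\qquad(b\in N^\circ).\tag{5.2}$$
Then $\sigma=\sigma'+\sum_c\ell(\varphi_c)c$ is a section that does not depend on $\sigma'$. We call it the *normal section*. Contracting an element of $C$ takes the normal section to the normal section of the contracted model.

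**Lemma 5.2.** *Suppose a certificate has cost at most $j$ and $\dim_k(\pi(S)\cap k^n)\ge2j+2$. Then $\sigma(k^n)\subseteq S$, and each $\pi(N\cap E_i)$ has rank at most 3.*

*Proof.* Put $R=\pi(S)\cap k^n$. Let $H$ be any complement of $L$ in $k^n$ with $H+R=k^n$. Let $J\subseteq N$ map to a basis of $H$, and put $X=C\cup Y\cup J$. Then $X$ is independent of size $r-j$. Since $L+\langle\pi Y\rangle=\langle L\rangle$, we also have $S+\langle X\rangle=V$. So Lemma 5.1 applies to $X$.

*Step 1: $R=k^n$.* Take $H$ to be a common complement of $L$ and of a $2j$-dimensional subspace of $R$. There are independent vectors $p,p'\in H\cap R$.

Suppose $v\in H-R$. Choose $J$ to contain elements $b,b',b''$ that map, after scaling over $k$, to $v$, $v+p$ and $v+p'$. Lifts of $p$ and $p'$ to $S$ lie in $b'-b+\langle C\rangle$ and $b''-b+\langle C\rangle$ respectively.

Say $b\in E_i$. By Lemma 5.1, the $X_i$-components of these two lifts lie in a one-dimensional subspace of $S$. Both have coefficient $-1$ at $b$, so they are equal. Hence they involve neither $b'$ nor $b''$, and so lie in $-b+\langle C\rangle$. This gives $v\in R$, a contradiction. Thus $H\subseteq R$, and $R=k^n$.

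*Step 2.* Now every complement $H$ of $L$ is allowed, and there is a section $\sigma'$ with $\sigma'(k^n)\subseteq S$. In the notation of (5.2), put $C_i=C\cap E_i$ and $\Phi_i(b)=\sum_{c\in C_i}\varphi_c(b)c$.

For $b\in N^\circ$, choose $J\ni b$ and apply Lemma 5.1 to the vector $\sigma'(\pi b)$. This gives
$$b-\Phi_i(b)\in S\ \text{ if } b\in E_i,\qquad\qquad \Phi_i(b)\in S\ \text{ if }b\notin E_i .$$
Since $\dim_k(S\cap\langle X_i\rangle)\le1$, no class $E_i$ contains two elements of $N$ whose images are independent modulo $L$. So $\pi(N\cap E_i)$ has rank at most $2j+1\le3$.

If $S\cap\langle C_i\rangle=0$, then $\Phi_i$ vanishes on $N^\circ-E_i$. Hence $\ell(\varphi_c)=0$ for all $c\in C_i$.

Otherwise $S\cap\langle C_i\rangle=kz_i$ for some $z_i\ne0$, and the same dimension bound gives $N^\circ\cap E_i=\emptyset$. So $\Phi_i=\psi_iz_i$ for a $k$-valued function $\psi_i$. Then $\sum_{c\in C_i}\ell(\varphi_c)c=\ell(\psi_i)z_i$, which maps $k^n$ into $S$.

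Summing over $i$ gives $\sigma(k^n)\subseteq S$. ∎

The next proposition is the core of the proof. It has no connectivity hypothesis.

**Proposition 5.3.** *Let $(j,n,d)$ be $(0,71,36)$ or $(1,36,4)$. Suppose $E$ has a $j$-model of rank $n$, with normal section $\sigma$, and has no $(j+1)$-model of rank $d$. Then $\nu(E,\Pi)\le j$, where $\Pi=\sigma(k^n)$.*

*Proof.* Take a counterexample with $|C|$ least. Models in a contraction lift to models in $E$, so $\nu(E/c,\Pi)\le j$ for all $c\in C$. For $b\in N$, put $\Phi(b)=b-\sigma(\pi b)\in\langle C\rangle$.

*Claim 1. If $J\subseteq N$, and both $(\pi b)_{b\in J}$ and $(\Phi(b))_{b\in J}$ are $k$-independent, then $|J|\le2j+2$.*

We may assume $C\ne\emptyset$. Let $B$ be Lovász's form for the pairs $(e,\omega e)$ in $V/\Pi$. It is defined on a space of dimension $2|C|+n$, and its rank is $2(|C|+\nu(E,\Pi))\ge2(|C|+j+1)$.

For $c\in C$, the restriction of $B$ to $\{f:f(c)=f(\omega c)=0\}$ is the corresponding form for $E/c$. This has rank at most $2(|C|-1+j)$.

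Restricting an alternating form to a hyperplane lowers its rank by 2 if the hyperplane contains the radical, and otherwise leaves the rank unchanged. Hence $\nu(E,\Pi)=j+1$, and the radical of $B$ annihilates $c$ and $\omega c$ for every $c\in C$.

So the radical has dimension $n-2j-2$, and it lies in the annihilator $\Lambda$ of $\langle C\rangle+\Pi$, which has dimension $n$. Therefore the map $f\mapsto B(f,\cdot)$ has rank at most $2j+2$ on $\Lambda$. As $\Lambda$ is defined over $k$, this bound survives specialisation of the $x_e$.

Set $x_e=1$ for $e\in J$ and $x_e=0$ otherwise. The members of $\Lambda$ are the functionals $f_\xi=\xi\circ\mathrm{Im}\circ\pi$, where $\xi\in(k^n)^*$ and $\mathrm{Im}(u+\omega v)=v$. For $b\in N$ we have $f_\xi(b)=0$ and $f_\xi(\omega b)=\xi(\pi b)$. Thus
$$B(f_\xi,g)=-\sum_{b\in J}\xi(\pi b)\,g(\Phi(b)).$$
This pairing has rank $|J|$, because $\langle C\rangle\cap\Pi=0$. Claim 1 follows.

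Take a maximal $J$ as in Claim 1, and let $\Gamma$ be the $k$-span of $\Phi(J)$. Then $\Phi(b)\in\Gamma$ whenever $\pi b$ is outside the span of $\pi(J)$. For each such $b$, a uniformly random $k$-linear map $\theta:k^n\to\Gamma$ satisfies $\theta(\pi b)=\Phi(b)$ with probability at least $q^{-2j-2}$.

Let $D$ be the set of $k$-multiples of elements of $N$ that lie in the real $n$-dimensional space $(\sigma+\theta)(k^n)$. For some choice of $\theta$,
$$|D|\ge1+(q^n-q^{2j+2})q^{-2j-2}=q^{n-2j-2}.$$
Apply Lemma 4.1 with $a=2j+2$ to obtain a real subspace $U$. Its dimension is at least $n-4j-4\ge d\ge2j+2$.

*Claim 2. $\nu(E,U)\le j$.*

Suppose not, and let $X$ be a maximum $U$-matching. It spans $V$ modulo $\langle U\rangle$, since otherwise it could be enlarged. Choose $I\subseteq X$ with $V=\langle I\rangle\oplus\langle U\rangle$. Then $|X-I|\ge j+1$.

Projection along $\langle I\rangle$ takes the elements $y\in X-I$ to a basis $u_y+\omega v_y$ (with $u_y,v_y\in U$) of a $K$-space $R$ satisfying $R\cap U=0$. Let a bar denote the Galois conjugation of $\langle U\rangle$ fixing $U$. The space $R\cap\overline R$ is invariant, so it is spanned by vectors of $U$ and is therefore zero. It follows that all the vectors $u_y,v_y$ are independent.

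Choose a $d$-dimensional $G\subseteq U$ containing $u_y,v_y$ for $j+1$ elements $y$. Take $Z$ from Lemma 4.1. The space $\langle I\rangle+\langle Z\rangle$ is spanned by elements of $E$ and meets $\langle G\rangle$ trivially. Extend it, using elements of $E$, to a complement of $\langle G\rangle$. Since $G\subseteq D+Z$, projection along this complement gives a $(j+1)$-model of rank $d$. This contradiction proves Claim 2.

By (5.1), some certificate of cost at most $j$ has $S\supseteq U$. Since $\pi$ embeds $U$ in $k^n$, Lemma 5.2 gives $S\supseteq\Pi$. Then (5.1) gives $\nu(E,\Pi)\le j$, a contradiction. ∎

## 6. Proof of Theorem 2

Let $M$ be simple and vertically 4-connected, with ground set $E$ and a restriction $P\cong\mathrm{PG}(2,q)$. Fix representations over $K$ and over a field $F$ with no subfield of order $q^2$, both with $P$ in standard position. Let $Q$ be the matroid on $E$ with $r_Q(X)=r(X\cup P)-3$.

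For a circuit $C$ of $Q$, the space $\operatorname{span}C\cap\operatorname{span}P$ has dimension at most 1. If $C$ is the fundamental circuit $C(e,I)$ for a basis $I$ of $Q$, this space is spanned by the projection of $e$ along $I$. These projections represent the rank-3 matroid $M/I$.

Hence the spaces given by $C$ over $K$ and over $F$ are both zero, or are the same rational point, or are non-rational points on the same rational line. Accordingly, define $\delta_C(t)\in k[t]^3$ to be zero, a vector of that rational point, or $A(t)$ for the map $A$ assigned by Lemma 3.2. By Lemmas 3.1 and 3.2,
$$e\mapsto\delta_{C(e,I)}(\tau)\ \text{ represents }M/I\tag{6.1}$$
for every basis $I$ of $Q$, whenever $\tau=\omega$ or $\tau$ is high.

**Finite fields.** Let $F'\supseteq k$ be finite and contain a high element $\tau$. For $X\subseteq E$ and a $Q$-basis $J$ of $X$, put
$$\Delta(X)=\operatorname{span}_{F'}\{\delta_{C(e,J)}(\tau):e\in X-J\}.$$

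We claim that this does not depend on $J$. It suffices to prove one inclusion for a single exchange $J'=J-f+g$. We have $C(f,J')=C(g,J)$. For $e\in X-J-g$, let $\delta_1,\delta_2,\delta_3$ belong to $C(e,J)$, $C(g,J)$ and $C(e,J')$ respectively. We need $\delta_3\in\operatorname{span}(\delta_1,\delta_2)$ at $\tau$.

The three circuits lie in $J+e+g$, which has nullity 2 in $Q$. So the required relation holds at $\omega$. Also, any two of the circuits are fundamental for a common basis of $Q$. By (6.1), each configuration $P\cup\{\delta_a,\delta_b\}$ therefore has the same matroid at $\omega$ and at $\tau$. There are two cases.

- If $\delta_1,\delta_2$ are dependent at $\omega$, then $\delta_3$ is a multiple of one of them, and this persists at $\tau$.
- Otherwise their line contains a rational point $p$. One of them, say $\delta_1$, is not parallel to $p$. At $\tau$, both $\delta_2$ and $\delta_3$ still lie in $\operatorname{span}(p,\delta_1)$, and $\delta_1,\delta_2$ are still independent.

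This proves the claim.

Let $P^+$ be a new copy of the set of points of $F'^3$. For $X\subseteq E$ and $Z\subseteq P^+$, define
$$r^+(X\cup Z)=r_Q(X)+\dim(\Delta(X)+\operatorname{span}Z).$$
Adding an element to $X$ either raises $r_Q$ by 1 and leaves $\Delta$ unchanged, or preserves $r_Q$ and adds one generator to $\Delta$. In the second case the same $J$ can be used. So adding any element raises $r^+$ by 0 or 1. Moreover, two elements that separately leave $r^+$ unchanged also do so together. These are the local rank axioms, so $r^+$ defines a matroid $M^+$.

Extending $J$ to a basis of $Q$ and using (6.1) shows that $M^+|E=M$. Since $E$ spans $M^+$, the matroid $M^+$ is vertically 4-connected. A flat $X\cup Z$ contains every point of $P^+$ in $\Delta(X)+\operatorname{span}Z$, so $P^+$ is modular. By the modular plane theorem, $M^+$ is $F'$-representable. Thus $M$ is representable over every finite proper extension of $k$.

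**The field $k(t)$.** An $F'$-representation of $M$ with $\operatorname{span}P=F'^3$, together with $P^+$, represents $M^+$ exactly when
$$\operatorname{span}C\cap\operatorname{span}P\ \text{ is spanned by }\delta_C(\tau)\ \text{ for every circuit $C$ of }Q.\tag{6.2}$$

We normalise representations of the connected matroid $M$ as follows. Use standard form with respect to a fixed basis containing the three unit vectors of $P$. Set equal to 1 the entries on a fixed spanning tree of the fundamental graph, chosen to include the three entries of $(1,1,1)\in P$.

The existence and uniqueness in the modular plane theorem now give the following. For each $\tau\in\overline k-K$, exactly one normalised matrix over $\overline k$ represents $M$ and satisfies (6.2). (Any two such matrices lie in a common finite field.)

This is a first-order property of $\tau$ with parameters in $k$, and it holds for infinitely many $\tau$. By quantifier elimination for algebraically closed fields, it holds for $\tau=t$ in $\overline{k(t)}$. The unique matrix is fixed by all automorphisms over $k(t)$. So its entries lie in $k(t^{1/p^e})$ for some $e$, where $p$ is the characteristic. That field is isomorphic to $k(t)$.

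Every proper extension of $k$ contains a finite proper extension or a copy of $k(t)$. Hence $M$ is GF(q)-regular. ∎

## 7. Proof of Theorem 1

Clearly (1) implies (2). By Lemma 3.3 and gluing, each of (3) and (4) implies (1). The statement for $q=2$ is Lemma 3.4. It remains to deduce (3), and under vertical 5-connectivity (4), from (2).

Assume $M$ is simple, and represent it by $E\subseteq V$ over $K$. There is a 0-model of rank 71. By Lemma 3.5, there is no 2-model of rank 4. Apply Proposition 5.3 with $j=1$ if there is a 1-model of rank 36, and with $j=0$ otherwise. By (5.1), we get a certificate of cost at most $j\le1$ with $S\supseteq\Pi$.

Let $T=\langle S\rangle$, so that $\dim_KT\ge36$. Let $w$ be the dimension of the $K$-space $S\cap\omega S$. Put
$$r_i=\dim_KV_i,\qquad t_i=\dim_K(V_i\cap T),\qquad d_i=\dim_k(V_i\cap S).$$
Then $\dim_kS=\dim_KT+w$, and similarly $d_i\le t_i+w$. The cost equals $w+\eta+\sum_i\varepsilon_i$, where
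$$\eta=\sum_i(r_i-t_i)-\dim_K(V/T)\ge0,\qquad \varepsilon_i=t_i-\lceil d_i/2\rceil\ge0 .$$
Thus $w+\eta+\sum\varepsilon_i\le1$. Also $t_i\le2\varepsilon_i+w+1\le3$, so no $E_i$ is spanning.

The space $V_i$ meets $T+\sum_{h\ne i}V_h$ in dimension at most $t_i+\eta$. Vertical 4-connectivity therefore gives:
$$\text{if }t_i+\eta\le2,\text{ then }E-E_i\text{ is spanning and }r_i\le t_i+\eta.\tag{7.1}$$
If $M$ is vertically 5-connected, the same conclusion holds when $t_i+\eta\le3$.

**Case 1: $\eta=0$ and all $\varepsilon_i=0$.** By (7.1), each $V_i$ lies in $T$, so $T=V$. Since $d_i\ge2r_i-1$, every element of $E$ has a nonzero multiple in $S$. In suitable coordinates $S=K^w\oplus k^{r-w}$. So $M$ is a restriction of $\widehat{\mathrm{PG}}(r-1,q)$.

**Case 2: $\eta=1$.** Here $S$ is real and $t_i=d_i\le1$. By (7.1), $r_i\le t_i+1$. The classes with $r_i=t_i$ are points of $S$. Number the others $1,\dots,s$, and write $V_i=Kp_i+Kx_i$ with $p_i\in S$ (possibly zero) and $x_i\notin T$.

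Since $\eta=1$, the $x_i$ satisfy a unique linear relation modulo $T$, up to scalars. It involves all of them, because each $E-E_i$ is spanning. So $s\ge2$, and after scaling $x_1+\dots+x_s\in T$. Hence $M$ is a restriction of a necklace.

In this case $E_1\cup E_2$ has rank at most 4 and its complement is non-spanning. So $\lambda(E_1\cup E_2)\le3$, and $M$ is not vertically 5-connected.

**Case 3: some $\varepsilon_i$, say $\varepsilon_0$, equals 1.** Again $S$ is real. By (7.1), we may rescale so that $E-E_0\subseteq S$. The pair $(t_0,d_0)$ is $(1,0)$, $(2,2)$, $(2,1)$ or $(3,3)$.

For the first three pairs, (7.1) gives $V_0\subseteq T=V$. For the first two, $E_0$ lies on a rational line, so $M$ is a restriction of $\widehat{\mathrm{PG}}(r-1,q)$. For the third, $E_0$ lies on a line with exactly one rational point, so $M$ is a restriction of $\overline{\mathrm{PG}}(r-1,q)$. This satisfies (4). It also satisfies (3), by gluing to the round matroid $\overline{\mathrm{PG}}(2,q)$.

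Now suppose $(t_0,d_0)=(3,3)$. Let $G=V_0\cap S$, so that $V_0\cap T=\langle G\rangle$. Let $P$ be the set of points of $G$, and let $M_0$ be the simple matroid of $E_0\cup P$. Then $M$ is a restriction of the generalised parallel connection of $M_0$ and the projective geometry on $S$.

*Claim A. $M_0$ is vertically 4-connected.*

Suppose $(A,B)$ partitions $M_0$ into non-spanning sets with $\lambda_{M_0}(A)\le2$. As $P$ is round, we may assume that $B$ spans $P$, and then that $P\subseteq B$. Now $A\subseteq E_0$ and $E-A\subseteq\langle B\rangle+T$. The latter space meets $V_0$ in $\langle B\rangle$. So $A$ and $E-A$ are non-spanning in $M$, with $\lambda_M(A)\le2$. This is a contradiction.

*Claim B. $M_0$ is isomorphic to a minor of $M$.*

The contraction argument below follows [9, Lemmas 6.4 and 7.2], where it is credited to Geelen, Gerards and Whittle.

Since the cost is 1, we are using a 1-model $(C,\pi,N,Y)$ of rank 36. Write $r_N$ for rank in the projective geometry minor on $N$. Call a set $A$ *small* if $r_N(A\cap N)<36$. Roundness gives two facts in any contraction of $M$ by a subset of $C$:

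- A small set $A$ has $r_N(A\cap N)\le\lambda(A)$.
- If $\lambda(A)<36$, then exactly one of $A$ and its complement is small.

By Lemma 5.2, $E_0$ is small. Vertical 4-connectivity and $r(E_0)\ge3$ show that $M$ has the following property:
$$\text{every small }A\supseteq E_0\text{ has }\lambda(A)\ge3.\tag{7.2}$$
Choose $C'\subseteq C-E_0$ maximal such that $M'=M/C'$ satisfies (7.2). Then $\lambda_{M'}(E_0)=3$. By submodularity and (7.2), the small supersets of $E_0$ with $\lambda_{M'}=3$ are closed under union. Let $A^*$ be the largest one.

Let $c\in C-C'-E_0$. By maximality of $C'$, some small $A\supseteq E_0$ has $\lambda_{M'/c}(A)\le2$. Then $\lambda_{M'}(A+c)\le3$, so $c\in A^*$. Thus $C-C'\subseteq A^*$, and therefore
$$r_N(X)\le r_{M'}(X)\le r_N(X)+3\qquad\text{for all }X\subseteq N-A^*.$$

Since $C'\subseteq S$, the image of $S$ in $V/\langle C'\rangle$ is real. The $k$-multiples of $N-A^*$ form a set of at least $q^{36}-q^3\ge q^{35}$ vectors in this image, spanning a space of dimension between 36 and 39. Lemma 4.1 with $a=d=4$ gives a subspace $U$ of dimension at least 28. Let $N_0$ be the set of elements of $N-A^*$ lying in $U$. Then $r_N(N_0)\ge25$.

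Suppose $A\supseteq E_0$ is disjoint from $N_0$ and $\lambda_{M'}(A)\le2$. By (7.2) its complement is small, which forces $r_N(N_0)\le2$. So no such $A$ exists. By Tutte's linking theorem, we can contract further elements outside $E_0\cup N_0$ so that both restrictions are preserved and their spans meet in dimension 3.

All the contracted elements lie in $S$. So the image of $S$ is still real, and the images of $V_0$ and $T$ meet exactly in the image of $\langle G\rangle$. It follows that $V_0$ embeds in the quotient, and that the image of $G$ lies in the image of $U$.

Finally, contract the subspace $Z$ that Lemma 4.1 supplies for $G$. The space $V_0$ still embeds, and every point of $G$ is now represented by an element of $N_0$. This proves Claim B.

So $M_0$ is doubly representable, and it is GF(q)-regular by Theorem 2. This gives (3). If $M$ is vertically 5-connected, then $r_0=3$ and $T=V$, and Lemma 3.2 applied to $M_0$ gives (4). ∎

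## 8. Proof of Theorem 3

**(a)** Choose $\gamma\in k-\{0,-1\}$, and let
$$A_1(t)=(0,1,t),\qquad A_2(t)=(1,0,1+t),\qquad A_3(t)=(t,\gamma(1+t),0).$$
The pairs $12$, $13$ and $23$ collide at $t=\infty$, $0$ and $-1$ respectively. So $M=\mathrm{PG}_{\{A_1,A_2,A_3\}}(n-1,q)$ is GF(q)-regular. It is round because it has a spanning projective geometry.

Its three non-rational points lie on three non-concurrent rational lines. They are independent, since their determinant is $(1+\gamma)\omega(1+\omega)$. Both properties hold in every $K$-representation of $M$ with the projective geometry in standard position.

Suppose $M$ is a restriction of $\widehat{\mathrm{PG}}(n-1,q)$. Then, in some such representation, projection from some point $a$ leaves at most $(q^{n-1}-1)/(q-1)$ points. A non-rational point lies on at most one rational line, so $a$ is rational. The images of the rational points then already attain the bound. Hence each non-rational point of $M$ lies on a rational line through $a$. This contradicts non-concurrency.

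Suppose $M$ is a restriction of $\overline{\mathrm{PG}}(n-1,q)$. Then, in some such representation, all elements off one line lie in a single projective image of the standard $\mathrm{PG}(n-1,q)$. The rational points on that line lie in a rational hyperplane. As $q\ge3$, the rational points off that hyperplane include $n+1$ points in general position, and these determine the subgeometry. So the subgeometry is the standard one, and the three non-rational points are collinear. This contradicts their independence.

**(b)** Take the necklace with $m=n$, $s=2$, and $p_1,p_2,x_0$ independent in $k^n$. It has rank $n+1$ and contains two skew lines with $q^2+1$ points each.

In a partition into non-spanning sets, one side spans the hyperplane $K^n$. The other side contains all points off that hyperplane, so it has rank at least 4. Hence $\lambda\ge3$, and the matroid is vertically 4-connected.

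In $\widehat{\mathrm{PG}}$, all lines with $q^2+1$ points pass through $(1,0,\dots,0)$. In $\mathrm{PG}_{\mathcal A}$ they all lie in $K^3$, since other lines have at most $q+2$ points. So neither matroid contains two skew lines with $q^2+1$ points.

**(c)** We use a von Staudt construction. Let $f(z)=z^5+c_1z^4+\dots+c_5\in k[z]$, and let $\alpha\notin k$ be a root. Put $h_0=1$ and $h_i=\alpha h_{i-1}+c_i$, so that $h_5=0$.

Write $[x,y]$ for the vector $(x,y,0,\dots,0,1)$ of length $n+1$. Let $M(f,\alpha)$ be the matroid of the points of $k^n\oplus0$, the point $(1,\alpha,0,\dots,0)$, the point $[0,0]$, and the points
$$[h_i,h_i],\quad[h_i,\alpha h_i],\quad[0,\alpha h_i],\quad[1,h_{i+1}]\qquad(0\le i\le4).$$
The points $[x,y]$ have rank 3. So the argument in (b) shows that the simplification is 3-connected.

In any representation, put the projective geometry, $[0,0]$ and $[1,1]$ in standard position. Let $\alpha'$ be the slope that replaces $\alpha$. Each later point in the list is forced by two collinearities:

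- It is joined to its predecessor in a fixed rational direction.
- It is joined to $[0,0]$ or $[1,1]$ in a different direction, which is rational or has slope $\alpha'$.

So the same formulas hold with $\alpha'$ in place of $\alpha$. As $[1,h_5]$ is joined horizontally to $[0,0]$, we get $f(\alpha')=0$. If $f$ is a product of an irreducible quadratic and an irreducible cubic, it follows that $M(f,\alpha)$ is not representable over $\mathrm{GF}(q^5)$.

It remains to find such an $f$, with roots $\alpha\in\mathrm{GF}(q^2)$ and $\beta\in\mathrm{GF}(q^3)$, for which $M(f,\alpha)=M(f,\beta)$.

First take $f=\prod_{l=1}^5(z-z_l)$ with indeterminate roots, and perform the construction with each root $z_l$. For a pair of the points $[x,y]$, let $v_l$ be their difference in the $l$th construction. Consider the following polynomials in $z_1,\dots,z_5$:

- the differences $z_l-z_m$;
- the $3\times3$ determinants of added points, within their plane, in each construction;
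- for each pair of points, the coordinates of $v_l$ and the determinants $\det(v_l,v_m)$.

This collection is invariant under $S_5$, and its size and degrees are bounded independently of $q$.

The tuple $(\alpha,\alpha^q,\beta,\beta^q,\beta^{q^2})$ is an invertible linear function, over $\overline k$, of the five $k$-coordinates of $(\alpha,\beta)$. So for large $q$ we can choose $(\alpha,\beta)$ such that no nonzero polynomial of the collection vanishes at this tuple. Then $f$ has the required factorisation. By symmetry, the added points have the same dependent triples, and the same coincidences, for $\alpha$ and for $\beta$.

A nonzero $v_1$ has rational direction if and only if $\det(v_1,v_2)=0$. Likewise, $v_3$ has rational direction if and only if $\det(v_3,v_4)=0$. By our choice, each condition is equivalent to the vanishing of all the $\det(v_l,v_m)$, and in that case the two directions agree.

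Hence the two rank-3 configurations, including the rational points of the line $\{(x,y,0,\dots,0)\}$, have the same matroid. By gluing, $M(f,\alpha)=M(f,\beta)$. ∎
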